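\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Bet}{B_{\acute{e}t}}

\title{\textsc{A short computation of the subtle characteristic classes for $Spin$-torsors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tanania's description \cite{T1} of the mod $2$ motivic cohomology of the Nisnevich classifying space of the split group $Spin_n$. This space is the homotopy fiber of the second subtle Stiefel-Whitney class, and its cochains form a sum of Koszul complexes over the cochains of $BSO_n$. The argument needs no induction on $n$, no spectral sequence and no appeal to the corresponding theorem in topology. It also shows that the extra polynomial generator can be taken to be a top characteristic class of a spin representation.
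\end{abstract}

\section{Introduction}

A $Spin$-torsor over a field determines a quadratic form with trivial discriminant and Clifford invariant, so characteristic classes for spin groups are a natural source of invariants of such forms. In motivic homotopy theory an algebraic group $G$ has an \textit{\'etale} classifying space $\Bet G$ and a \textit{Nisnevich} classifying space $BG$ (see \cite{MV}). This paper concerns the mod $2$ motivic cohomology $H(BG)$ of the second one, over a field of characteristic not $2$ containing $\sqrt{-1}$.

Smirnov and Vishik proved in \cite{SV} that $H(BO_n)$ is a polynomial algebra, over the cohomology $H$ of the point, on the \textit{subtle Stiefel-Whitney classes} $u_1,\dots,u_n$. Tanania then computed $H(BSpin_n)$ in \cite[Theorem 8.3]{T1}, obtaining a motivic version of a theorem of Quillen \cite{Q}. Put $\theta_0=u_2$ and $\theta_{j+1}=Sq^{2^j}\theta_j$. Our aim is a simpler proof of Tanania's result (see Theorem \ref{main}).

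\begin{thm}
Let $n\geq 2$, let $k(n)$ be the number tabulated in Section \ref{notation} and let $I_{k(n)}=(\theta_0,\dots,\theta_{k(n)-1})$. There is a class $v_{2^{k(n)}}$ of bidegree $(2^{k(n)-1})[2^{k(n)}]$ for which the natural map of $H$-algebras
$$H(BSO_n)/I_{k(n)}\otimes_H H[v_{2^{k(n)}}]\rightarrow H(BSpin_n)$$
is an isomorphism. One may take for it the top subtle Stiefel-Whitney class of a (half-)spin representation if $n\equiv 0,\pm1 \pmod 8$, and the top Chern class of such a representation otherwise.
\end{thm}

The proof in \cite{T1}, which is the only one we know of, goes by induction on $n$. It uses Thom isomorphisms for motives over simplicial schemes to build a grid of exact sequences relating $Spin_n$, $Spin_{n+1}$, $SO_n$ and $SO_{n+1}$. It then separates two cases, according to whether the extra generator lifts, and in the harder case constructs a new generator through a series of lemmas. Quillen's computation and the Wu formula are among its inputs. A motivic spectral sequence of Serre type was constructed later in \cite{T2}, and the treatment of even Clifford groups in \cite{T3} takes the spin case as known.

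Here we fix $n$ and work only with the map $BSpin_n\rightarrow BSO_n$. Because the spinor norm is surjective, its fiber is the \emph{\'etale} classifying space of $\mu_2$, whose cohomology is known from Voevodsky's work. The classes $\theta_j$ are transgressions, so the Koszul complex on them maps to the cochains of $BSpin_n$. Multiplying by the powers of $v_{2^{k(n)}}$ gives a map which is an equivalence on the fiber, by uniqueness of binary expansions, and hence an equivalence. It remains to see that the $\theta_j$ form a regular sequence, and this follows from a closed formula for them. The homotopical tools needed are descent and the commutative product on motivic cochains.

Several ideas are borrowed. The plan, including the use of the spin representation, is Quillen's. Proposition \ref{koszul} is a motivic form of the transgression arguments of Borel \cite{B}, proved with cochains in the manner of Eilenberg and Moore \cite{EM}; similar tensor products of cones describe the motive of an orthogonal torsor in \cite{SV}. Treating $\tau=0$ and $\tau=1$ separately in the proof of regularity is Tanania's idea, and our substitution for $\tau=0$ is a variant of the restriction to a power of $BO_2$ in \cite[Section 7]{T1}, chosen so that a Vandermonde determinant replaces the study of bilinear forms. For $\tau=1$ we include a short version of Quillen's Frobenius argument, in the language of doubly even codes (compare \cite{W}).\\

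\textbf{Outline.} Sections 2 and 3 contain the notation and the results we quote. Section 4 proves the transgression theorem, and Section 5 describes the fibration $BSpin_n\rightarrow BSO_n$. Regularity is proved in Section 6, and the main theorem is deduced in Section 7.

\section{Notation}\label{notation}

\begin{center}
\begin{tabular}{c|l}
$k$ & field of characteristic not $2$ with $\sqrt{-1}\in k$\\
$O_n$, $SO_n$, $Spin_n$ & groups of the split form $x_1^2+\dots+x_n^2$\\
$H(-)$, $\widetilde H(-)$ & mod $2$ motivic cohomology, its reduced version\\
$H(B,E)$ & reduced cohomology of the cone of a map $E\rightarrow B$\\
$(q)[p]$ & bidegree of $H^{p,q}$; we call $q$ the weight\\
$H$ & cohomology of the point $*=Spec(k)$\\
$K(\Z/2(q),p)$ & Eilenberg-MacLane space representing $H^{p,q}(-)$\\
$\sigma_i$, $p_i$ & elementary symmetric polynomials, power sums\\
$m$ & the integer part $[(n-1)/2]$
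\end{tabular}
\end{center}

The numbers $k(n)$ are those of \cite{Q} and \cite{T1}:
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $8l+1$ & $8l+2$ & $8l+3,\ 8l+4$ & $8l+5,\dots,8l+8$\\
\hline
$k(n)$ & $4l$ & $4l+1$ & $4l+2$ & $4l+3$\\
\hline
\end{tabular}
\end{center}
Thus $k(n)=m$ if $n\equiv0,\pm1\pmod 8$, and $k(n)=m+1$ otherwise.

A \textit{space} is a simplicial Nisnevich sheaf on smooth $k$-schemes, considered up to stalkwise weak equivalence. We work in the resulting $\infty$-category, so fibers, limits, colimits and tensor products are derived. Colimits of spaces commute with base change \cite[Theorem 6.1.0.6]{L}. For a smooth linear algebraic group $G$, the space $BG$ is the colimit of the bar construction $[i]\mapsto G^i$. It is the connected component of the base point in $\Bet G$ (see \cite[Section 4.1]{MV}).

We write $C(X)=(R\Gamma(X,\Z/2(q)))_{q\geq0}$ for the motivic cochains of a space $X$. They form a weight-graded $E_\infty$-algebra with cohomology ring $H(X)$ (see for instance \cite{Sp}). The functor $C$ takes colimits to limits, and these are computed weight by weight.

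\section{Preliminary results}

We collect the results to be quoted. By \cite{V2} we have $H=K^M(k)/2[\tau]$, with $\tau$ of bidegree $(1)[0]$.

\begin{thm}\label{steenrod}
The motivic Steenrod squares are natural and commute with connecting homomorphisms and with multiplication by $\tau$. The operation $Sq^1$ is a derivation of square zero, $Sq^{2i+1}=Sq^1Sq^{2i}$, and
$$Sq^{2i}(xy)=\sum_{j=0}^{2i}\tau^{j \bmod 2}\,Sq^jx\,Sq^{2i-j}y.$$
For $x$ of bidegree $(q)[p]$, one has $Sq^{2q}x=x^2$ if $p=2q$, and $Sq^{2i}x=0$ if $i>p-q$ and $i\geq q$.
\end{thm}
\begin{proof}
See \cite[Sections 8 and 9]{V1}, and \cite{HKO} for imperfect fields. The class $Sq^1\tau=\{-1\}$ is zero by our assumption on $k$.
\end{proof}

\begin{thm}\label{mu}
Let $b\in H^{2,1}(\Bet\mu_2)$ be the first Chern class of the character $\mu_2\subset\Gm$. There is a class $a\in\widetilde H^{1,1}(\Bet\mu_2)$ with $Sq^1a=b$ such that, for every smooth scheme $X$,
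$$H(X\times\Bet\mu_2)=H(X)[a,b]/(a^2+\tau b).$$
\end{thm}
\begin{proof}
See \cite[Theorem 6.10]{V1} and \cite[Proposition 4.2.6]{MV}.
\end{proof}

Let $c_i$ be the Chern classes of the standard representation of $O_n$, and let $w_i\in H^{i,i}(\Bet O_n)$ be the Stiefel-Whitney classes \cite{EKV}. On the diagonal subgroup $\mu_2^n$ the class $w_i$ becomes $\sigma_i(a_1,\dots,a_n)$, where $a_l$ is the class $a$ of the $l$-th factor.

\begin{thm}\label{SV}
We have $H(BO_n)=H[u_1,\dots,u_n]$, where $u_i$ has bidegree $([i/2])[i]$. In this ring $w_i=\tau^{[(i+1)/2]}u_i$ and $c_i=\tau^{i\bmod 2}u_i^2$.
\end{thm}
\begin{proof}
See \cite[Theorem 3.1.1]{SV}.
\end{proof}

Recall that over the subgroup $SO_2\cong\Gm$ the central extension
\begin{equation}\label{ext}
1\rightarrow\mu_2\rightarrow Spin_n\rightarrow SO_n\rightarrow1
\end{equation}
restricts to the Kummer sequence $1\rightarrow\mu_2\rightarrow\Gm\xrightarrow{2}\Gm\rightarrow1$.

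\begin{prop}\label{spinrep}
For $n\geq2$ the group $Spin_n$ has a representation $\Delta$ of dimension $2^m$ on which $-1\in\mu_2$ acts as $-1$. If $n\equiv0,\pm1\pmod8$, then $\Delta$ factors through $O_{2^m}$.
\end{prop}
\begin{proof}
Take a simple module over the even Clifford algebra, which is $M_{2^m}(k)$ or a product of two copies of it. For $n\equiv0,\pm1\pmod8$ the canonical involution is orthogonal, so $\Delta$ carries an invariant nondegenerate quadratic form; see \cite[(8.2) and (8.4)]{KMRT}. This form is split: $Spin_2\cong\Gm$ acts with odd weights, and the positive weight spaces span a Lagrangian.
\end{proof}

\section{Transgression over a classifying space}

Let $E\rightarrow B$ be a pointed map with fiber $F$. As in topology, we say that $\alpha\in\widetilde H^{p-1,q}(F)$ \textit{transgresses} to $\theta\in H^{p,q}(B)$ if some $\xi\in H^{p,q}(B,E)$ maps both to $\theta$ and to the coboundary $\delta\alpha\in H^{p,q}(*,F)$. We need two formal properties.

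\begin{itemize}
\item[(T1)] If $\alpha$ transgresses to $\theta$, then $Sq^i\alpha$ transgresses to $Sq^i\theta$. Indeed, one can use $Sq^i\xi$.
\item[(T2)] If $E$ is the fiber of a pointed map $\theta:B\rightarrow K=K(\Z/2(q),p)$, then the fundamental class of $F=\Omega K$ transgresses to $\theta$. Indeed, $\theta$ extends canonically to the cone of $E\rightarrow B$, and on the suspension of $F$ this extension is the counit $\Sigma\Omega K\rightarrow K$.
\end{itemize}

\begin{prop}\label{koszul}
Let $B=BG$ for a smooth linear algebraic group $G$, and let $E\rightarrow B$ be a pointed map with fiber $F$. Let $\alpha_0,\dots,\alpha_{r-1}\in\widetilde H(F)$, and let $e_\lambda$ be a family of homogeneous classes in $H(E)$ with finitely many members in each weight. Suppose that:\\
1) the $\alpha_j$ transgress to a regular sequence $\theta_0,\dots,\theta_{r-1}$ in $H(B)$;\\
2) for every smooth scheme $X$, the products $e_\lambda|_F\prod_{j\in S}\alpha_j$, for all $\lambda$ and all $S\subseteq\{0,\dots,r-1\}$, form a basis of $H(X\times F)$ over $H(X)$.

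Then $H(E)$ is a free module over $H(B)/(\theta_0,\dots,\theta_{r-1})$ with basis $(e_\lambda)$.
\end{prop}
\begin{proof}
Put $A=C(B)$, and let $A_j$ be the free $A$-module on one generator in the bidegree of $\theta_j$. A class $\xi_j$ exhibiting the transgression gives a map of cofiber sequences of $A$-modules
$$
\xymatrix{
A_j\ar[r]^{\theta_j}\ar[d]_{\xi_j} & A\ar[r]\ar@{=}[d] & L_j\ar[d]^{f_j}\\
C(B,E)\ar[r] & A\ar[r] & C(E).
}
$$
Form the Koszul complex $L=L_0\otimes_A\dots\otimes_AL_{r-1}$. Tensoring with $L_j$ takes the cone of multiplication by $\theta_j$. By regularity, the cohomology of $L$ is therefore $H(B)/(\theta_0,\dots,\theta_{r-1})$, generated by $1$. Let $M=\bigoplus_\lambda Le_\lambda$ be the sum of copies of $L$ shifted by the bidegrees of the $e_\lambda$. Multiplying the maps $f_j$ and the classes $e_\lambda$ in $C(E)$ gives an $A$-linear map $f:M\rightarrow C(E)$. We have to show that $f$ is an equivalence.

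For any space $X$ over $B$, the map $f$ induces a natural $C(X)$-linear map
$$f_X:C(X)\otimes_AM\rightarrow C(X\times_BE).$$
Both sides take colimits in $X$ to limits. For the target this holds because colimits commute with base change. For the source it holds because $L$ is built from finitely many shifts of $A$, and only finitely many $\lambda$ contribute to each weight. Now $B$ is the colimit of the smooth schemes $G^i$, and each map $G^i\rightarrow B$ factors through $G^0=*$. So it suffices to treat a smooth scheme $X$ mapping to $B$ through the base point.

In the diagram, extend scalars to $C(*)$ in the top row, and map the bottom row to $C(*,F)\rightarrow C(*)\rightarrow C(F)$. Since $F$ is pointed, $H(*,F)\rightarrow H$ is zero, and hence $\theta_j|_*=0$. Thus $C(*)\otimes_AL_j$ is free on two generators, namely $1$ and a lift of the generator of $A_j$. The image of the second one in $H(F)$ has coboundary $\xi_j|_{(*,F)}=\delta\alpha_j$. After changing that generator by a multiple of $1$, its image is $\alpha_j$. Taking tensor products, we see that $C(X)\otimes_AM$ is free over $C(X)$ on generators which $f_X$ sends to the products in 2). So $f_X$ is an equivalence.
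\end{proof}

As a first example we recover the known cohomology of $BSO_n$.

\begin{cor}\label{SO}
$H(BSO_n)=H(BO_n)/(u_1)=H[u_2,\dots,u_n]$.
\end{cor}
\begin{proof}
The determinant is split surjective, so $BSO_n$ is the fiber of a nontrivial map $BO_n\rightarrow B\mu_2=K(\Z/2(0),1)$. This map must be $u_1$. The fiber of $BSO_n\rightarrow BO_n$ consists of two points, and by (T2) Proposition \ref{koszul} applies with $r=1$ and the single class $e=1$.
\end{proof}

\section{The fiber of $BSpin_n\rightarrow BSO_n$}

From now on $n\geq2$. In this section we find the transgressive classes and the extra generator.

\begin{prop}\label{fiber}
The space $BSpin_n$ is the fiber of $u_2:BSO_n\rightarrow K(\Z/2(1),2)$. The fiber of $BSpin_n\rightarrow BSO_n$ is $F=\Bet\mu_2$, and its map to $\Bet Spin_n$ is induced by the inclusion of $\mu_2$. The class $a$ transgresses to $u_2$.
\end{prop}
\begin{proof}
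The central extension (\ref{ext}) gives a fiber sequence
$$\Bet\mu_2\rightarrow\Bet Spin_n\rightarrow\Bet SO_n\rightarrow\Bet^2\mu_2,$$
whose last term represents $H^2_{\acute{e}t}(-,\mu_2)$. Since $\Z(1)\cong\Gm[-1]$ by \cite[Theorem 4.1]{MVW}, the complex $\Z/2(1)$ is $\Gm\xrightarrow{2}\Gm$ in degrees $0$ and $1$. The Kummer sequence and Hilbert's Theorem 90 therefore identify $K=K(\Z/2(1),2)$ with the component of the base point in $\Bet^2\mu_2$. Its homotopy sheaves are $\pi_1=\Gm/2$ and $\pi_2=\mu_2$.

Restricting to the components of the base points gives a map $\kappa:BSO_n\rightarrow K$, whose fiber is the preimage of $BSO_n$ in $\Bet Spin_n$. On $\pi_1$ the map $\kappa$ is the connecting map $SO_n\rightarrow\Gm/2$ of (\ref{ext}), that is, the spinor norm. On $SO_2$ this is the projection $\Gm\rightarrow\Gm/2$, so it is surjective. Hence the fiber of $\kappa$ is connected, and so it is $BSpin_n$. This also identifies $F$ and its map to $\Bet Spin_n$.

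The Nisnevich sheaf $\Gm/2$ is nonzero, so $\kappa$ is a nonzero element of $H^{2,1}(BSO_n)=\{0,u_2\}$. Likewise the fundamental class of $F=\Omega K$ is a nonzero element of $\widetilde H^{1,1}(F)=\{0,a\}$. We conclude by (T2).
\end{proof}

With $\Delta$ as in Proposition \ref{spinrep}, define a class in $H(BSpin_n)$ by
$$v_{2^{k(n)}}=\begin{cases}u_{2^m}(\Delta), & n\equiv0,\pm1\pmod8,\\ c_{2^m}(\Delta), & \text{otherwise.}\end{cases}$$
In both cases its bidegree is $(2^{k(n)-1})[2^{k(n)}]$.

\begin{lem}\label{v}
The restriction of $v_{2^{k(n)}}$ to $F$ is $b^{2^{k(n)-1}}$.
\end{lem}
\begin{proof}
On $\mu_2$ the representation $\Delta$ is a sum of $2^m$ copies of the nontrivial character, so $c_{2^m}(\Delta)|_F=b^{2^m}$. In the orthogonal case, $u_{2^m}(\Delta)|_F$ is a square root of this class by Theorem \ref{SV}, so it is nonzero. By Theorem \ref{mu} the only nonzero class in its bidegree is $b^{2^{m-1}}$.
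\end{proof}

\section{A regular sequence in $H(BSO_n)$}

We first compute the classes $\theta_j$. With the conventions $u_0=1$ and $u_i=0$ for $i>n$, put
$$U=\sum_{i\geq0}u_{2i}z^i,\qquad V=\sum_{i\geq0}u_{2i+1}z^i.$$

\begin{lem}\label{formula}
For $j\geq1$, the class $\theta_j\in H(BSO_n)$ is the coefficient of $z^{2^{j-1}}$ in
$$\frac{UV}{U^2+\tau zV^2}.$$
Under the substitution $\tau=1$, $u_i=\sigma_i(t_1,\dots,t_n)$, where $\sigma_1(t)=0$, this coefficient becomes $p_{2^j+1}(t)$.
\end{lem}
\begin{proof}
We compute in $H(BO_n)$ and set $u_1=0$ at the end. The Nisnevich space $B\mu_2^n$ is a constant simplicial set, so $H(B\mu_2^n)=H[t_1,\dots,t_n]$ with $t_i$ of bidegree $(0)[1]$. Here $a_i=\tau t_i$, by Theorem \ref{SV} for $O_1$, and $b_i=\tau t_i^2$. By the same theorem $u_i$ restricts to $\tau^{[i/2]}\sigma_i(t)$. So restriction is injective, and we regard it as an inclusion.

By Theorem \ref{steenrod}, the only nonzero squares of positive degree on $a$ and $b$ are $Sq^1a=b$ and $Sq^2b=b^2$. Hence the odd squares kill the powers of $b$, and $Sq^{2N}(a_ib_l^N)=a_ib_l^{2N}$. Starting from $\tau u_2=\sum_{i<l}a_ia_l$, we obtain $\tau\theta_j=\sum_{i\neq l}a_ib_l^N$ for $N=2^{j-1}$. In other words,
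$$\theta_j=\tau^N\sum_{i\neq l}t_it_l^{2N}=\tau^Np_{2N+1}(t)+\tau^Nu_1^{2N+1}.$$

Split $\prod_i(1+t_is)=P+Q$ into its even part $P$ and odd part $Q$ with respect to $s$. Logarithmic differentiation in characteristic $2$ gives
$$\sum_{d\geq1}p_d(t)s^d=\frac{Q}{P+Q}=\frac{PQ+Q^2}{P^2+Q^2}.$$
Take odd parts, divide by $s$ and put $s^2=\tau z$. Then $P$ becomes $U$ and $Q/s$ becomes $V$, so
$$\sum_{N\geq0}\tau^Np_{2N+1}(t)z^N=\frac{UV}{U^2+\tau zV^2}.$$
Both assertions follow.
\end{proof}

\begin{prop}\label{regular}
The sequence $\theta_0,\dots,\theta_{k(n)-1}$ is regular in $H(BSO_n)$.
\end{prop}
\begin{proof}
Put $r=k(n)$. By Lemma \ref{formula} the $\theta_j$ lie in the polynomial ring $\Z/2[\tau,u_2,\dots,u_n]$, over which $H(BSO_n)$ is free. They are homogeneous for the weight, and all the variables have positive weight. Let $\Lambda$ be an algebraically closed field of characteristic $2$ containing a transcendental element $\zeta$, and let $Z\subseteq\A^n_\Lambda$ be the zero set of $\theta_0,\dots,\theta_{r-1}$. Polynomial rings are Cohen-Macaulay, so it suffices to show that $\dim Z\leq n-r$.

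\textit{The locus $\tau=0$.} Since $2m+1\leq n$, we can define a map $g$ from $\A^m$ to the hyperplane $\{\tau=0\}=\A^{n-1}$ by
$$U=\prod_{i=1}^m(1+y_iz),\qquad V=U\sum_{i=1}^m\frac{\zeta^iy_iz}{1+y_iz}.$$
For $\tau=0$ the series of Lemma \ref{formula} is $V/U$. Setting $\zeta_0=1$ and $\zeta_j=\zeta^{1/2^{j-1}}$ for $j\geq1$, we get
$$g^*\theta_0=\sum_i\zeta_0^iy_i,\qquad g^*\theta_j=\sum_i\zeta^iy_i^{2^{j-1}}=\Big(\sum_i\zeta_j^iy_i\Big)^{2^{j-1}}\quad(j\geq1).$$
The $\zeta_j$ are distinct and nonzero, and $r\geq m$. By Vandermonde's determinant, $g^{-1}(Z)=\{0\}$.

Every irreducible component $Y$ of $Z\cap\{\tau=0\}$ contains the origin, by homogeneity. So the $n-1$ equations $g(y)=x$ cut out a single point in $\A^m\times Y$. Krull's theorem gives $\dim Y\leq n-1-m$, which is at most $n-r$.

If $r=m$ we are done: every component of $Z$ meets $\{\tau=0\}$ at the origin, so $\dim Z\leq n-m$. Assume from now on that $r=m+1$, that is, $n\not\equiv0,\pm1\pmod8$.

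\textit{The locus $\tau\neq0$.} By homogeneity this part of $Z$ is the product of $\Gm$ with $Z\cap\{\tau=1\}$. By Lemma \ref{formula}, the latter is the image of
$$T=\{t\in\Lambda^n:\ \sigma_1(t)=\sigma_2(t)=0,\ \ p_{2^j+1}(t)=0\text{ for }1\leq j\leq m\}.$$
As $n-r=[n/2]$, it suffices to show that each $t\in T$ lies in a linear subspace of dimension less than $[n/2]$ which is defined over $\Z/2$.

Let $\phi$ be the map squaring all coordinates, and let $W$ be the span of $t,\phi t,\dots,\phi^mt$. For $0\leq i\leq j\leq m$ we have $\phi^it\cdot\phi^jt=p_{2^{j-i}+1}(t)^{2^i}=0$, so $W\subseteq W^\perp$. The identity
$$\sigma_2(x+y)=\sigma_2(x)+\sigma_2(y)+\sigma_1(x)\sigma_1(y)+x\cdot y$$
then shows that $\sigma_2$, like $\sigma_1$, vanishes on $W$.

If the $m+1$ spanning vectors are independent, then $n=2m+2$ and $W=W^\perp$ contains $\mathbf{1}=(1,\dots,1)$. So, whether or not they are independent, there is a relation $\sum_{j\leq i}\gamma_j\phi^jt=e$ with $i\leq m$, $\gamma_i\neq0$ and $e\in W\cap\{0,\mathbf{1}\}$. Applying $\phi^{m+1-i}$ gives $\phi^{m+1}t\in W$. Hence $\phi W=W$, and the reduced echelon basis of $W$ is fixed by $\phi$. Thus $W=\Lambda\otimes D$ for a subspace $D\subseteq D^\perp$ of $(\Z/2)^n$. Since $\sigma_1$ and $\sigma_2$ vanish on $D$, the number $|d|$ of nonzero coordinates of any $d\in D$ is divisible by $4$.

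It remains to exclude $\dim D=[n/2]$, which is done by a classical Gauss sum. In that case $D^\perp=D$ for even $n$, and $D^\perp=D\sqcup(\mathbf{1}+D)$ for odd $n$. Let $\mathrm{i}\in\mathbb{C}$ be the imaginary unit. For $d\in D$ we have $\mathrm{i}^{|x+d|}=(-1)^{x\cdot d}\,\mathrm{i}^{|x|}$. Summing over the cosets of $D$ gives
$$(1+\mathrm{i})^n=\sum_{x\in(\Z/2)^n}\mathrm{i}^{|x|}=\sum_{x\in D^\perp}\mathrm{i}^{|x|}=\begin{cases}2^{[n/2]}, & n\text{ even},\\ 2^{[n/2]}(1+\mathrm{i}^n), & n\text{ odd}.\end{cases}$$
So $(1+\mathrm{i})^n$ has positive real part. This means that $n\equiv0,\pm1\pmod8$, contrary to our assumption.
\end{proof}

\section{The ring $H(BSpin_n)$}

\begin{thm}\label{main}
For every $n\geq2$, the natural map of $H$-algebras
$$H(BSO_n)/I_{k(n)}\otimes_HH[v_{2^{k(n)}}]\rightarrow H(BSpin_n)$$
is an isomorphism.
\end{thm}
\begin{proof}
Put $r=k(n)$. We apply Proposition \ref{koszul} to $BSpin_n\rightarrow BSO_n$, whose fiber is $F=\Bet\mu_2$. Set $\alpha_0=a$ and $\alpha_{j+1}=Sq^{2^j}\alpha_j$, so that $\alpha_j=b^{2^{j-1}}$ for $j\geq1$. By Proposition \ref{fiber} and (T1), $\alpha_j$ transgresses to $\theta_j$. Together with Proposition \ref{regular}, this gives condition 1).

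Take $e_\lambda=v_{2^r}^\lambda$ for $\lambda\geq0$. By Lemma \ref{v} we have $e_\lambda|_F=b^{2^{r-1}\lambda}$. By uniqueness of binary expansions, the products $e_\lambda|_F\prod_{j\in S}\alpha_j$ run exactly once through the monomials $b^i$ and $ab^i$, $i\geq0$. So condition 2) is Theorem \ref{mu}. Hence $H(BSpin_n)$ is free over $H(BSO_n)/I_{k(n)}$ on the powers of $v_{2^r}$, which is the assertion.
\end{proof}

The relation $\theta_{k(n)}\in I_{k(n)}$, which \cite{T1} derives from topology, now follows as well.

\begin{cor}
The ideal $I_{k(n)}$ is the smallest ideal of $H(BSO_n)$ that contains $u_2$ and is stable under the Steenrod squares. In particular it contains every $\theta_j$.
\end{cor}
\begin{proof}
It is stable because it is the kernel of $H(BSO_n)\rightarrow H(BSpin_n)$, and its generators are iterated squares of $u_2$.
\end{proof}

{\footnotesize
\begin{thebibliography}{KMRT}

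\bibitem[B]{B} A. Borel, \textit{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.

\bibitem[EM]{EM} S. Eilenberg, J. C. Moore, \textit{Homology and fibrations I}, Comment. Math. Helv. 40 (1966), 199--236.

\bibitem[EKV]{EKV} H. Esnault, B. Kahn, E. Viehweg, \textit{Coverings with odd ramification and Stiefel-Whitney classes}, J. Reine Angew. Math. 441 (1993), 145--188.

\bibitem[HKO]{HKO} M. Hoyois, S. Kelly, P. A. {\O}stv{\ae}r, \textit{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017), 3813--3849.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \textit{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem[L]{L} J. Lurie, \textit{Higher topos theory}, Annals of Mathematics Studies 170, 2009.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky, C. Weibel, \textit{Lecture notes on motivic cohomology}, Clay Mathematics Monographs 2, 2006.

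\bibitem[MV]{MV} F. Morel, V. Voevodsky, \textit{$\mathbb{A}^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem[Q]{Q} D. Quillen, \textit{The mod 2 cohomology rings of extra-special 2-groups and the spinor groups}, Math. Ann. 194 (1971), 197--212.

\bibitem[SV]{SV} A. Smirnov, A. Vishik, \textit{Subtle characteristic classes}, arXiv:1401.6661.

\bibitem[Sp]{Sp} M. Spitzweck, \textit{A commutative $\mathbb{P}^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).

\bibitem[T1]{T1} F. Tanania, \textit{Subtle characteristic classes for Spin-torsors}, Math. Z. 301 (2022), 41--74; arXiv:1904.01907.

\bibitem[T2]{T2} F. Tanania, \textit{A Serre-type spectral sequence for motivic cohomology}, arXiv:2208.03254.

\bibitem[T3]{T3} F. Tanania, \textit{Motivic cohomology of the Nisnevich classifying space of even Clifford groups}, Doc. Math. 29 (2024), 191--208.

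\bibitem[V1]{V1} V. Voevodsky, \textit{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003), 1--57.

\bibitem[V2]{V2} V. Voevodsky, \textit{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003), 59--104.

\bibitem[W]{W} J. A. Wood, \textit{Spinor groups and algebraic coding theory}, J. Combin. Theory Ser. A 51 (1989), 277--313.

\end{thebibliography}
}

\end{document}
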